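\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{hyp}{Hypothesis}
\newtheorem*{hist}{History}
\newtheorem{clm}{Claim}
\numberwithin{equation}{section}

\begin{document}

\title[Global uniqueness with exponential nonlinearity]{Global uniqueness and exact multiplicity for the $n$-Laplace equation in a ball with exponential nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge2$. We count the positive solutions of $-\Delta_nu=\lambda u^pe^{u^q}$ in the unit ball of $\mathbb R^n$, with zero boundary values, for all $\lambda>0$, $p\ge0$ and $0<q\le\frac n{n-1}$. If $p\ge n-1$ there is at most one, and it is nondegenerate. If $p<n-1$ there are exactly two, one or none, according as $\lambda$ is below, at or above a threshold. Both statements follow from a bound on the Morse index which holds whenever $\log f(u)$ is an increasing concave function of $u^{n/(n-1)}$. Assuming this concavity only at infinity, we extend the theorem of Adimurthi, Karthik and Giacomoni on large solutions.
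\end{abstract}
\maketitle

\section{Introduction}
Let $B$ be the unit ball of $\mathbb R^n$, $n\ge2$, and write $m=n-1$. For $\lambda>0$ we study the solutions $u\in C^1(\overline B)$ of
\begin{equation}\label{P}
-\operatorname{div}(|\nabla u|^{n-2}\nabla u)=\lambda f(u),\quad u>0\quad\text{in }B,\qquad u=0\quad\text{on }\partial B .
\end{equation}
If $f$ is continuous, and positive on $(0,\infty)$, all of them are radial, by {\sc Kesavan--Pacella} \cite{KP}. The model is $f(u)=u^pe^{u^q}$, for which $q=n/m$ is the Trudinger--Moser critical exponent.

\begin{hist}
{\sc Adimurthi} \cite{Ad} proved uniqueness for $f=u^{n-1}e^u$. {\sc Tang} \cite{Ta} treated a larger class, by a method which does not reach $q>1$. For $1<q\le n/m$, {\sc Adimurthi--Karthik--Giacomoni} \cite{AKG} proved that for small $\lambda$ there is exactly one solution with large maximum, and that it is nondegenerate. With $g=\log f$, their main assumption is
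\begin{equation}\tag{H3}
\lim_{u\to\infty}\frac{g'}{g''(\log g')^4}\,\big(g'-m\,ug''\big)=\infty ,
\end{equation}
which excludes $u^pe^{u^{n/m}}$. In the disc, {\sc Tarsi} \cite{Tr} obtained uniqueness results reaching $1<q\le2$, and {\sc Chen--Lu--Xue--Zhu} \cite{CLXZ} proved uniqueness for $f=ue^{u^2}$ and every $\lambda$. For $n\ge3$ and $f=u^{1/m}e^{u^{n/m}}$, {\sc Guo} \cite{Gu} showed that there are exactly two solutions for small $\lambda$, and that the part of the solution curve below the critical energy turns once. The uniqueness of Trudinger--Moser maximizers, where the energy is prescribed instead of $\lambda$, is proved in \cite{LS,Gu}.
\end{hist}

Here we determine the number of solutions for every $\lambda$, in every dimension and for a whole class of nonlinearities, with no restriction on size or energy.

\begin{hyp}
Throughout, $f\in C[0,\infty)\cap C^1(0,\infty)$, $f>0$ on $(0,\infty)$, $f'\in L^1(0,1)$ and $g=\log f$. For $u_0\ge0$ we consider the condition
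\begin{itemize}
\item[$(C_{u_0})$] $u^{-1/m}g'(u)$ is positive and nonincreasing on $(u_0,\infty)$.
\end{itemize}
For $f\in C^2$ this means $g'>0$ and $g'-m\,ug''\ge0$ on $(u_0,\infty)$.
\end{hyp}

Nondegeneracy and Morse index refer to the linearized Dirichlet problem on radial functions. Let $\lambda_1$ be the first Dirichlet eigenvalue of the $n$-Laplacian in $B$.

\begin{theo}\label{main}
Assume $(C_0)$. Then every solution of \eqref{P} has Morse index at most one, and those of index one are nondegenerate. Suppose moreover that $\liminf_{u\to\infty}ug'(u)>m$.
\begin{itemize}
\item[(i)] Let $ug'(u)>m$ for all $u>0$, and put $\lambda^*=\lambda_1\lim_{u\to0}u^m/f(u)\in(0,\infty]$. Then \eqref{P} has exactly one solution for $0<\lambda<\lambda^*$ and none for $\lambda\ge\lambda^*$. The solution is nondegenerate and has index one.
\item[(ii)] Let $ug'(u)$ be strictly increasing, with $\lim_{u\to0}ug'(u)<m$. Then there is $\lambda^*\in(0,\infty)$ such that \eqref{P} has exactly two solutions for $0<\lambda<\lambda^*$, one for $\lambda=\lambda^*$ and none for $\lambda>\lambda^*$. For $\lambda<\lambda^*$ both are nondegenerate, and their indices are zero and one.
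\end{itemize}
\end{theo}

\begin{coro}\label{model}
Let $f(u)=u^pe^{u^q+bu}$ with $p\ge0$, $b\ge0$ and $0<q\le\frac n{n-1}$. If $p>n-1$, \eqref{P} has exactly one solution for every $\lambda>0$. If $p=n-1$, it has exactly one for $\lambda<\lambda_1$ and none otherwise. If $p<n-1$, the conclusion of Theorem \ref{main}(ii) holds.
\end{coro}

Indeed $ug'=p+qu^q+bu$ is strictly increasing and $u^{-n/m}\cdot ug'$ is nonincreasing. Some restriction on the growth is necessary: for supercritical nonlinearities in the disc, the solution curve turns infinitely often \cite{Ku}.

For large solutions, concavity is needed only at infinity.

\begin{theo}\label{large}
Assume $(C_{u_0})$ for some $u_0$, and $g'(u)\to\infty$ as $u\to\infty$. Assume also that $f(0)=0$, or that $ug'(u)\le m$ near $0$. Then there are $\lambda_0,\gamma_0>0$ such that for $0<\lambda<\lambda_0$ problem \eqref{P} has exactly one solution with $\|u\|_\infty>\gamma_0$. It is nondegenerate and has index one.
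\end{theo}

\begin{rema}
This contains \cite[Theorem 1.1]{AKG}. Hypothesis (H1) of that paper says that $g$ is a positive multiple of $u^q$, $1<q\le n/m$, plus a remainder whose $k$-th derivative is $o(u^{q-k})$ for $k\le3$. It gives $g'\to\infty$ and, with (H3), $(C_{u_0})$. The assumption $f'=O(u^{\alpha-1})$ at $0$, $\alpha>0$, which is also made there, gives $f'\in L^1(0,1)$, and $ug'\to0$ when $f(0)>0$.

It is asked in \cite{AKG} whether (H3) can be removed. By Theorem \ref{large} it can be reduced to a sign condition, but it cannot simply be dropped. Let $g=u^{n/m}+u^{1/10}(3+\sin\log u)$ for large $u$, and $f(u)=u$ near $0$. Then $g-\frac mnug'=u^{1/10}\Pi(\log u)$, where $\Pi>0$ is $2\pi$-periodic and $\max\Pi/\min\Pi\ge2>e^{\pi/5}$. When (H1) holds and $g-\frac mnug'$ is bounded below at infinity, \cite[Theorem 2.2]{AKG} shows that the solution with maximum $\gamma$ has $-\log\lambda=g(\gamma)-\frac mn\gamma g'(\gamma)+O(\log\gamma)$. So $\lambda\to0$ without being eventually monotone, and there are at least three large solutions along a sequence $\lambda\to0$.
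\end{rema}

\begin{rema}
Let $\beta<n$. The substitution $r\mapsto r^{1-\beta/n}$ transforms bounded radial solutions with right-hand side $\lambda|x|^{-\beta}f(u)$ into solutions of \eqref{P} with parameter $\lambda(1-\beta/n)^{-n}$. Hence both theorems hold for the radial solutions of this singular problem, with the thresholds multiplied by $(1-\beta/n)^n$.
\end{rema}

The paper is organized as follows. In Section \ref{s2} we pass to an initial value problem, as in \cite{AP,Ad,AKG}. We state two theorems on it and deduce the results above. Section \ref{s3} gives bounds on the solution which are valid for all initial values. In Section \ref{s4} we show that the linearized solution has at most one zero. The main new ingredient is an explicit barrier for a Riccati equation, which takes the place of asymptotic expansions. Decimal constants denote exact rational numbers.

\section{Proof of Theorems \ref{main} and \ref{large}}\label{s2}
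Put $s=n\log|x|+\log(\lambda/n^n)$ and $P=-du/ds$. Primes on functions of $s$ denote $d/ds$. A radial solution satisfies
\begin{equation}\label{ivp}
u'=-P,\qquad (P^m)'=f(u)e^s,\qquad u(-\infty)=\gamma,\quad P(-\infty)=0 .
\end{equation}

\begin{lemm}\label{shoot}
For each $\gamma>0$, \eqref{ivp} has a unique solution up to its first zero $S(\gamma)<\infty$. As $s\to-\infty$, $P\sim f(\gamma)^{1/m}e^{s/m}$ and $\gamma-u=O(P)$. The function $S$ is $C^1$, and $V=\partial u/\partial\gamma$ satisfies
\begin{equation}\label{lin}
V(-\infty)=1,\qquad -mP^{m-1}V'=\int_{-\infty}^s g'(u)V\,d(P^m),\qquad \frac{dS}{d\gamma}=\frac{V(S)}{P(S)} .
\end{equation}
\end{lemm}
\begin{proof}
In the variable $t=e^{s/m}$ the problem reads
\[
\frac{du}{dt}=-m\Big(\int_0^1my^{m-1}f(u(ty))\,dy\Big)^{1/m},\qquad u(0)=\gamma .
\]
The contraction principle gives a unique local solution, which is $C^1$ in $\gamma$. Since $P$ increases, $u$ reaches zero. Away from $t=0$ we take $u$ as the variable, so that $ds/du=-1/P$ and $dP/du=-f(u)e^s/(mP^m)$. This system is smooth in $(s,P)$ and continuous down to $u=0$. Hence $S$ is $C^1$, and \eqref{lin} follows by differentiation.
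\end{proof}

Thus the solutions of \eqref{P} correspond to the roots of $\lambda=\lambda(\gamma):=n^ne^{S(\gamma)}$. A solution is nondegenerate exactly when $V(S)\ne0$. By Sturm's theorem, its index is the number of zeros of $V$ in $(-\infty,S)$. All zeros of $V$ are simple. From \eqref{ivp} and \eqref{lin},
\begin{equation}\label{wr}
W'=\big(ug'(u)-m\big)f(u)e^sV,\qquad\text{where } W=-mP^{m-1}(PV+uV'),\quad W(-\infty)=0 .
\end{equation}
The next two theorems are proved in Sections \ref{s3} and \ref{s4}.

\begin{theo}\label{limits}
If $(C_{u_0})$ holds and $\liminf_{u\to\infty}ug'>m$, then $\lambda(\gamma)\to0$ as $\gamma\to\infty$. If $(C_0)$ holds and $\limsup_{u\to0}ug'<m$, then $\lambda(\gamma)\to0$ as $\gamma\to0$.
\end{theo}

\begin{theo}\label{zeros}
{\rm(a)} Under $(C_0)$, $V$ has at most one zero in $(-\infty,S]$, for every $\gamma>0$.

{\rm(b)} Under the assumptions of Theorem \ref{large} and for large $\gamma$, $V$ has exactly one zero in $(-\infty,S]$, and $V(S)<0$.
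\end{theo}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is Theorem \ref{zeros}(a).

(i) If $V>0$ on $(-\infty,S)$, then \eqref{wr} gives $-mP(S)^mV(S)>0$, which is absurd. So $V$ has exactly one zero, $V(S)<0$, and $\lambda(\gamma)$ decreases strictly to $0$. Since $f(u)/u^m$ is increasing, the Rayleigh quotient of $u$ gives $\lambda(\gamma)\ge\lambda_1\gamma^m/f(\gamma)$. By Picone's identity \cite{AH}, a positive solution of $-\Delta_nu\ge\mu u^m$ exists only if $\mu\le\lambda_1$, so $\lambda(\gamma)\le\lambda^*$. Hence $\lambda(0+)=\lambda^*$.

(ii) By Theorem \ref{limits}, $S$ has a critical point. Let $\gamma_*$ be any critical point and let $\gamma\ne\gamma_*$. We show that $\delta:=S(\gamma)-S(\gamma_*)<0$, by a logarithmic convexity argument in the spirit of \cite{Ki}. Translate the two solutions $u,u_*$ so that both vanish at $s=0$, and let $V$ belong to $u_*$. By Theorem \ref{zeros}(a), $V>0$ on $(-\infty,0)$ and $V(0)=0$. By \eqref{lin}, $V'<0$.

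The functions $\varphi=\log(u/u_*)$ and $\psi=\log(P/P_*)$ are bounded. We have
\[
P^m=e^{\delta}\int_{-\infty}^se^{g(u)-g(u_*)}\,d(P_*^m),\qquad u=\int_s^0e^\psi P_* .
\]
Since $g$ is a strictly convex function of $\log u$, Jensen's inequality gives
\[
mP_*^m\psi>\delta P_*^m+\int_{-\infty}^su_*g'(u_*)\varphi\,d(P_*^m),\qquad u_*\varphi\ge\int_s^0\psi P_* .
\]
Multiply the first inequality by $|V'|$ and integrate over $(-\infty,0)$. Fubini's theorem, the second inequality and \eqref{lin} yield
\[
\int mP_*^m\psi|V'|-\delta\int P_*^m|V'|>\int u_*\varphi\,g'(u_*)V\,d(P_*^m)\ge\int mP_*^m\psi|V'| .
\]
So $\delta<0$, and $\gamma_*$ is the only critical point. Therefore $V(S)>0$ for $\gamma<\gamma_*$ and $V(S)<0$ for $\gamma>\gamma_*$. This proves (ii) with $\lambda^*=\lambda(\gamma_*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
By Theorems \ref{limits} and \ref{zeros}(b), $\lambda(\gamma)$ decreases strictly to $0$ on some interval $[\gamma_0,\infty)$, on which the solutions are nondegenerate and of index one. Take $\lambda_0=\lambda(\gamma_0)$.
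\end{proof}

\section{Proof of Theorem \ref{limits}}\label{s3}
In this section we assume $(C_{u_0})$ and work on the interval where $u>u_0$. Set
\[
w=\frac{f(u)e^s}{P^m},\qquad \ell=\frac uP .
\]
Then \eqref{ivp} gives
\begin{gather}
mP'=wP,\qquad \ell'=-1-\frac{w\ell}m,\qquad w'=w\big(1-w-g'(u)P\big),\label{basic}\\
P^m(1-w)=\frac mn\int_{-\infty}^sg'(u)\,d(P^n).\label{poh}
\end{gather}
The last formula is a form of the identity used in \cite{AP,AKG}. It shows that $0<w<1$ and $w(-\infty)=1$. We define $Z\in(0,n)$ and $h>0$ by
\[
1-\frac Zn=\frac{u^{1/m}P^n}{\int_{-\infty}^su^{1/m}\,d(P^n)},\qquad h=\frac{Z\ell}n .
\]
Near $-\infty$ we have $Z=O(P)$, so $h$ is bounded there. By \eqref{poh} and $(C_{u_0})$,
\begin{equation}\label{wineq}
(1-w)(n-Z)\le mg'(u)P,\qquad\text{that is,}\qquad mw'\le-w(1-w)(1-Z).
\end{equation}
Differentiating the definitions, we find
\begin{equation}\label{Zh}
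mZ'=\frac{(n-Z)(1-nwh)}{\ell},\qquad mh'=1-Z-wh(n+1-Z).
\end{equation}
We shall use the following fact twice.
\begin{itemize}
\item[$(\star)$] If $y$ is bounded near $-\infty$ and $y'\ge-\nu y$, where $\nu$ is continuous and has a positive limit at $-\infty$, then $y\ge0$.
\end{itemize}
Indeed $y\exp\int\nu$ is nondecreasing and tends to $0$ at $-\infty$.

\begin{lemm}\label{wbound}
Let $N=n+1$ and $\alpha_n=1+\frac12+\dots+\frac1n$. Then
\[
Nwh<1,\qquad w\le e^{-(1-w)h},\qquad \frac1w\ge Nh^2+nh,\qquad \frac1w\ge e^{\alpha_n+h}-Nh-2n-1 .
\]
\end{lemm}
\begin{proof}
The function $H(w)=\sum_{j\ge0}(1-w)^j/(N+j)$ satisfies $-w(1-w)H_w=1-NwH>0$. By \eqref{wineq} and \eqref{Zh},
\[
m(H-h)'\ge-Nw(1-Z)(H-h)+nwhZ .
\]
So $h\le H$ by $(\star)$. The four assertions are monotone in $h$, since $e^{\alpha_n}>N$, and it suffices to prove them for $H$. The first has been noted, and the second follows by comparison with the series of $-\log w$. The coefficient of $(1-w)^j$ in $NH^2+nH$ is
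\[
\sum_{i=0}^j\frac N{(N+i)(N+j-i)}+\frac n{N+j}\le\frac{j+1+n}{N+j}=1,
\]
which gives the third. Now regard $y=1/w$ as a function of $H$. By the third assertion,
\[
\frac{dy}{dH}=\frac{y(y-1)}{y-NH}=y+NH-1+\frac{NH(NH-1)}{y-NH}\le y+NH+n .
\]
Hence $e^{-H}(y+NH+2n+1)$ is nonincreasing in $H$. Its limit is $e^{\alpha_n}$, because $H=\log y-\alpha_n+o(1)$ as $y\to\infty$.
\end{proof}

In particular $Z$ is strictly increasing, and \eqref{Zh} gives
\begin{equation}\label{Zu}
(\log u)'\le m\big(\log(n-Z)\big)'\le\frac{(\log u)'}{n+1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{limits}]
Fix $v>u_0$, let $\gamma>v$, and evaluate all quantities at the point $s$ where $u=v$. Integrating $P^m\ge f(u)e^s$, we get
\begin{equation}\label{time}
me^{s/m}\le\int_v^\gamma f^{-1/m}.
\end{equation}
In the second assertion $f^{-1/m}$ is integrable at $0$, and it suffices to let $v\to0$.

Now let $\gamma\to\infty$. By \eqref{Zu}, $Z\to n$, so eventually $w\ell=nwh/Z\le1$. Lemma \ref{wbound} and \eqref{wineq} give
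\begin{equation}\label{wel}
\log w+\ell\le w\ell+(1-w)\Big(1-\frac Zn\Big)\ell\le1+\min\Big\{vg'(v),\Big(1-\frac Zn\Big)\ell\Big\}.
\end{equation}
Since $P$ increases, $e^S\le e^{s+\ell}=we^\ell\ell^{-m}v^m/f(v)$. Using \eqref{time} when $\ell\le1$ and \eqref{wel} when $\ell\ge1$, we obtain
\[
\limsup_{\gamma\to\infty}e^{S}\le e\,\max\Big\{\Big(\frac1m\int_v^\infty f^{-1/m}\Big)^m,\ \frac{v^m}{f(v)}\Big\}.
\]
The right-hand side tends to $0$ as $v\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{zeros}}\label{s4}
Put $\theta=V/P$. By \eqref{lin} and \eqref{basic},
\begin{equation}\label{theta}
m\theta''+w(n\theta'+\theta)=0\quad\text{on }(-\infty,S].
\end{equation}
Let $s_1$ be the first point at which $Z=1$ or $\ell=n+1$. We assume $u(s_1)>u_0$. This is automatic when $u_0=0$, because $\ell$ decreases from $\infty$ to $0$.

\smallskip
\noindent\emph{Idea of the proof.} Lemma \ref{inner} shows that $\theta$ has at most one zero up to $s_1$, and it bounds $\rho=-\theta/\theta'$ from below at $s_1$. A second zero of $\theta$ would force an upper bound for $\rho(s_1)$. By Lemma \ref{integral} the two bounds are incompatible.

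\smallskip
We first collect the numerical inequalities that will be needed.

\begin{lemm}\label{num}
In each row below, $p_i(h)\le Me^h$ on the stated range.
\[
\begin{array}{l|l|l|l}
\text{polynomial}&\text{range}&M&h_0\\ \hline
p_1=h^3+1.125h+1.875&h\ge2&1.68&2.4\\
p_2=h^3-2h^2+0.33h+2.25&h\ge2&0.672&3.68\\
p_3=2.04h^3-8.58h^2+0.425h+8.425&h\ge3.5&0.38&5.51\\
p_4=\frac1{60}h^3+0.3h^2-0.4h-0.4&h\ge1&0.08&3.28\\
p_5=\frac7{600}h^4+0.225h^3-1.2125h^2+0.675h+0.144&h\ge3.5&0.063&5.535
\end{array}
\]
\end{lemm}
\begin{proof}
In each case $p_i-p_i'$ is convex on the range, negative at its left end, and changes sign in $(h_0,h_0+0.005)$, where $p_i$ is increasing. So $\max p_ie^{-h}\le p_i(h_0+0.005)e^{-h_0}$. These five numbers are less than $1.678$, $0.665$, $0.373$, $0.0796$ and $0.0629$.
\end{proof}

\noindent{\bf Notation.} We write
\[
U=\frac1{nw},\quad \chi=\frac{2m}n\in[1,2),\quad \sigma=\sqrt\chi,\quad a=1+\frac1n=2-\frac\chi2,\quad E=2.24e^h-2.5(h+1).
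\]
The sequence $\alpha_n-\log(n+\frac12)$ decreases to Euler's constant, so $e^{\alpha_n}\ge0.89(2n+1)$. Lemma \ref{wbound} therefore gives
\begin{equation}\label{U1}
U\ge ah^2+h,\qquad U-h\ge\Big(2+\frac1n\Big)(0.89e^h-h-1).
\end{equation}
Moreover
\begin{equation}\label{U2}
\sigma(U-h)\ge E\quad\text{if }h\ge1,\qquad\quad \frac{h^3}U\le\frac34\sigma\quad\text{if }h\ge2 .
\end{equation}
For $n=2$, the first inequality follows from Lemma \ref{wbound} and $e^{3/2}>4.48$. For $n\ge3$ it follows from \eqref{U1}, since $\sigma(2+\frac1n)\ge2.69$ and $0.154e^h\ge0.19(h+1)$. The second follows from $\sigma U\ge E+h$ and the bound for $p_1$.

Define continuous functions of $Z\in[0,1]$ as follows, a dot denoting $d/dZ$:
\[
\phi=\min\Big\{1,\,4-\frac92Z\Big\},\quad \Phi=Z+\phi Z^2,\quad c(0)=0,\quad
\dot c=\begin{cases}0.6\chi/(2-Z),&Z<2/3,\\ 0.17\chi,&Z>2/3.\end{cases}
\]
Then $\Phi\ge0$, $\Phi(1)=\frac12$, and $c\le(0.6\log\frac32+\frac{0.17}3)\chi<0.3\chi$.

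\begin{lemm}\label{inner}
On $(-\infty,s_1]$ the function $\omega=-(\theta+m\theta')$ is positive, and
\[
R:=-\frac{\omega'}\omega\le\Psi:=\frac1{\ell-nc(Z)}-w\Phi(Z).
\]
\end{lemm}
\begin{proof}
From \eqref{theta} we get $\omega'=-(1-w)\theta'-w\omega$ and $m\theta''=w(\omega-\theta')$. Hence, while $\omega>0$,
\begin{equation}\label{ric}
(1-w)\theta'=(R-w)\omega,\qquad mR'=mR(R-w)+Y(1-R),
\end{equation}
where $Y=w+mw'/(1-w)$. By \eqref{wineq}, $Y\le wZ$. As $s\to-\infty$, \eqref{poh} and \eqref{lin} give $1-w\sim\frac mng'(\gamma)P$ and $mV'\sim-g'(\gamma)P$. It follows that $P\theta'\to-1/m$, $\omega\to g'(\gamma)/n>0$, and $R,Y,\Psi\to0$. Also $\Psi<1$, because $\ell\ge n+1$ and $nc<0.6m$. It is enough to prove
\begin{equation}\label{super}
m\Psi'-m\Psi(\Psi-w)-wZ(1-\Psi)\ge0\qquad(Z\ne2/3).
\end{equation}
For then $m(\Psi-R)'\ge[m(\Psi+R-w)-Y](\Psi-R)$. So $R\le\Psi$ by $(\star)$, and this prevents $\omega$ from vanishing.

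Let $A=1/(\ell-nc)$. By \eqref{basic}, \eqref{wineq}, \eqref{Zh} and $\Phi\ge0$, the left-hand side of \eqref{super} is at least $w(T_1-T_2)$, where
\begin{align*}
T_1&=\frac{mnA^2\dot cZ'}w+A^2\ell-\frac1\ell+\Big(A-\frac1\ell\Big)(m+Z+2m\Phi),\\
T_2&=Z-(1-Z)\Phi-\frac{n+Z+2m\Phi-(n-Z)\dot\Phi}{\ell}+w\big[m\Phi^2+n\Phi-Z(n-Z)\dot\Phi\big].
\end{align*}
Put $k=h-Zc\in(0,h)$, $\tau=1-Z/n$ and $\eta=\phi+(1-\phi)/Z$. Substituting $1/\ell=Z/(nh)$, $A=Z/(nk)$ and $w=1/(nU)$, we find $T_1=Z^3L/(hk^2)$ and $T_2=Z^3Q/h$, with
\begin{align*}
L&=\tau\dot c\,(U-h)+\frac c{nZ}\big[h+k(n+Z+2m\Phi)\big]>0,\\
Q&=\eta(h-2)+\tau\dot\phi\Big(1-\frac hU\Big)+\Big(\eta+\phi+\frac\chi2\phi^2Z\Big)\frac hU .
\end{align*}
So it suffices to show $L\ge h^2Q$. Note that $h>Z$ and $\tau\ge1-Z/2$.

\smallskip
\noindent\emph{Case i: $Z<2/3$.} Here $Q=h-2+(2+\chi Z/2)h/U$. Both $\tau\dot c$ and $c/Z$ are at least $0.3\chi$, and $Z+2m\Phi\ge\frac32nZ$. Hence
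\[
L\ge0.3\chi\Big[U+\frac hn+Z\Big(\frac32k-c\Big)\Big].
\]
By convexity $c\le\frac34Z\le\frac12$. So $k\ge Z/2$ and $\frac32k-c\ge0$.

If $h\le2$, then \eqref{U1} gives $L\ge0.3\chi a(h^2+h)\ge0.45\chi ah^2$. Also, by convexity in $h$,
\[
Q\le h-2+\frac{2+\chi/3}{1+ah}\le\max\Big\{\frac\chi3,\frac{2+\chi/3}{5-\chi}\Big\}\le0.45\chi\Big(2-\frac\chi2\Big)=0.45\chi a.
\]
The last inequality compares a convex and a concave function of $\chi$, and it holds at $\chi=1$ and $\chi=2$.

If $h\ge2$, then $\frac32k-c\ge2$. Since $\sigma a\ge1.4$ and $\frac38\sigma<0.6$, \eqref{U2} gives
\[
L\ge0.3\sigma(E+1.4h)+0.6\chi Z,\qquad h^2Q\le\sigma(h^3-2h^2+1.5)+0.6\chi Z .
\]
The bound for $p_2$ states that $h^3-2h^2+1.5\le0.3(E+1.4h)$, as required.

\smallskip
\noindent\emph{Case ii: $2/3<Z\le1$.} Here $|\phi|\le1$ and $\eta=\frac{17}2-\frac92Z-\frac3Z\ge1$. Also $\eta\le2.04(1-Z/2)\le2.04\tau$, because $3.48Z^2-6.46Z+3$ has negative discriminant. We have
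\[
Q\le\eta\Big(h-2+\frac{3h}U\Big)-\frac92\tau\Big(1-\frac hU\Big).
\]
If $\frac23\le h\le2$, we use $h/U\le1/(1+h)$ and get $(1+h)Q\le\tau[2.04(h^2-h+1)-4.5h]<0$. If $h\ge2$, \eqref{U2} gives
\[
h^2Q\le\tau(2.04h^3-8.58h^2+8\sigma),\qquad L\ge0.17\,\tau\sigma E .
\]
On $[2,3.5]$ the cubic $2.04h^3-8.58h^2$ is less than $-17$, so $Q<0$. For $h\ge3.5$ we have $0.17E>8$, and the bound for $p_3$ gives
\[
\sigma(0.17E-8)\ge0.17E-8\ge2.04h^3-8.58h^2 .
\]
Thus $L\ge h^2Q$ in every case.
\end{proof}

\begin{lemm}\label{integral}
Let $h>a$ and $U$ be numbers satisfying \eqref{U1} and \eqref{U2}. Put
\[
\kappa=h-0.3\chi,\qquad d=\frac{\kappa(\frac32\kappa-\frac1n)}{U-\frac32\kappa}>0,\qquad j=\frac\chi5+d,\qquad G(x)=e^{(h-x)^2/h}.
\]
Then
\[
\frac2{\chi U}\int_a^hx(x-a+j)\,G\,dx<j .
\]
\end{lemm}
\begin{proof}
Let $I=\int_a^hxG\,dx$, $J=\int_0^hx(x-1.3)_+G\,dx$ and $D=\frac38(h-0.3)(1.5h-0.95)$. Since $a-\chi/5=1.3-0.7(\chi-1)$, it suffices to prove
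\[
J<\Big[\frac{\chi^2U}{10}-0.7(\chi-1)I\Big]+d\Big[\frac{\chi U}2-I\Big].
\]
This follows from the two claims below. Expanding $G$ in powers of $(h-x)^2$ gives
\begin{equation}\label{series}
\int_0^hxG\,dx=\sum_{i\ge2}\frac i{2(2i-3)}\frac{h^i}{i!},\qquad
\int_0^hx^2G\,dx=\sum_{i\ge3}\frac{i(i-1)}{(2i-5)(2i-3)}\frac{h^i}{i!}.
\end{equation}

\begin{clm}
$\frac1{10}\chi^2U-0.7(\chi-1)I\ge\frac1{10}(E+h)$ and $d(\frac12\chi U-I)\ge D$.
\end{clm}
By \eqref{series}, $\int_0^hxG\le0.4e^h+p_4(h)$. Since $G\ge e^{h-2x}$,
\[
I\le\Big(0.4-\int_0^axe^{-2x}dx\Big)e^h+p_4(h).
\]
Let $n=2$. The integral is $\frac14-e^{-3}>0.2$, so $I\le0.28e^h$ by Lemma \ref{num}. Also $U+\frac92\kappa\ge2.24e^h+3h-3.85\ge2.24e^h$. Hence $\frac12U-I\ge\frac38(U-\frac32\kappa)$, which is the second assertion. The first is \eqref{U2}.

Let $n\ge3$. The integral exceeds $\frac14-\frac34e^{-2}>0.148$. By \eqref{U1}, $\chi U\ge\frac{28}9(0.89e^h-h-1)+\frac43h$. As $h\ge1$, $h^2\le0.55e^h$ and $h^3\le1.35e^h$, we get
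\[
\chi U-6I\ge1.25e^h-0.1h^3-1.9h^2>0 .
\]
The first expression in the claim is therefore at least $\frac1{60}\chi(7-\chi)U\ge\frac1{10}\sigma U\ge\frac1{10}(E+h)$. The second is at least $\frac13\chi\kappa(\frac32\kappa-\frac1n)$. This is at least $D$, because $\chi\kappa\ge\frac98(h-0.3)$ for $\frac43\le\chi\le2$ and $h\ge1$, while $\frac32\kappa-\frac1n=1.5h-1+0.05\chi$.

\begin{clm}
$J<\frac1{10}(E+h)+D$ for all $h\ge1$.
\end{clm}
For $h\le1.3$ we have $J=0$, and the claim is clear. For $h\ge1.3$,
\[
J=\int_0^hx(x-1.3)G\,dx+Ke^h,\qquad K=\int_0^{1.3}x(1.3-x)e^{-2x+x^2/h}dx .
\]
By \eqref{series}, the coefficients of $h^i/i!$ in the first integral are $-1.3$, $1.35$, $0.28$, $\frac3{28}$, $\frac3{70}$, $\frac7{660}$ for $i=2,\dots,7$, and they are negative for $i\ge8$. For $i=5,6,7$ we have $h^i/i!\le0.176e^h$. So
\[
J\le-0.65h^2+0.225h^3+\tfrac7{600}h^4+(0.0283+K)e^h .
\]
On the other hand $\frac1{10}(E+h)+D\ge0.224e^h+0.5625h^2-0.675h-0.144$. It remains to check that
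\begin{equation}\label{last}
p_5(h)<(0.1957-K)e^h .
\end{equation}
We use
\begin{align*}
\int_0^{1.3}x(1.3-x)e^{-2x}dx&=0.075+0.575e^{-2.6}<0.1178,\\
\int_0^{1.3}x^3(1.3-x)e^{-2x}dx&=4.02925e^{-2.6}-0.2625<0.0368 .
\end{align*}
Let $1.3\le h\le3.5$. By convexity $e^{x^2/h}\le1+1.6x^2$ on $[0,1.3]$, so $K<0.18$. Also $p_5(h)<0$, since $p_5/h^2$ is convex and negative at $1.3$ and $3.5$. Let $h\ge3.5$. Then $e^{x^2/h}\le1+0.37x^2$, so $K<0.132$, while $p_5\le0.063e^h$. This proves \eqref{last} and the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zeros}(a)]
Since $\omega>0$, the function $e^{s/m}\theta$ is strictly decreasing on $(-\infty,s_1]$. Suppose that $\theta$ has a second zero $s_2\le S$. Then $s_2>s_1$ and $\theta'(s_2)>0$. A subscript $1$ will denote values at $s_1$.

\smallskip
\noindent\emph{Lower bound for $\rho_1$.} If $\theta'(s_1)>0$, then \eqref{ric} and Lemma \ref{inner} give $w_1<\Psi_1<1$ and
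\begin{equation}\label{low1}
\rho_1=m+\frac{\omega_1}{\theta'(s_1)}\ge m+\frac{1-w_1}{\Psi_1-w_1}\ge m+\frac1{\Psi_1}\ge\ell_1+0.4m .
\end{equation}
If moreover $\ell_1>n+1$, then $Z_1=1$. Take $h=h_1=\ell_1/n>a$ and $U=U_1$ in Lemma \ref{integral}. Then $n(\Psi_1-w_1)\le\frac1\kappa-\frac3{2U}$, and the first inequality in \eqref{low1} yields
\begin{equation}\label{low2}
\rho_1\ge\ell_1+nj .
\end{equation}

\noindent\emph{Upper bound for $\rho_1$.} We follow the solution from $s_2$ back towards $s_1$, as long as $\theta'>0$. Then $\theta<0$ and $\rho>0$. Put
\[
x=\frac u{nP_1},\qquad y=\frac{P(\rho-\ell)}{nP_1}.
\]
By \eqref{theta}, $\rho'=-1-\frac wm\rho(\rho-n)$. Since $P\ge P_1$, it follows that
\begin{equation}\label{yx}
\frac{dy}{dx}=\frac wm\,\rho(\rho-n-1),\qquad \rho\le n(x+y).
\end{equation}
At $s_2$ we have $x=x_2\ge0$ and $y=-x_2$. If $\theta'$ reached zero, $y$ would tend to $+\infty$. So an upper bound for $y$ also shows that $\theta'>0$ on $[s_1,s_2]$.

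By \eqref{yx}, $y$ is strictly decreasing while $x+y<a$. Hence $y<0$ for $x_2<x\le a$. If $\ell_1=n+1$, then $x_1=a$, and this contradicts \eqref{low1}.

Let $\ell_1>n+1$, so that $x_1=h$. For $s\ge s_1$, \eqref{Zu} gives $n-Z\ge m(x/h)^{1/m}$. Then \eqref{wineq} gives $(\log w)'\le1-(x/h)^{1/m}$. As $|ds/dx|\le n$, with $t=x/h$ we obtain
\[
\log\frac w{w_1}\le h\big(1-nt+mt^{n/m}\big)\le h(1-t)^2,
\]
where we used $mt^{1/m}\le m-1+t$. Thus $w\le w_1G(x)$. Wherever $x>a$ and $y\ge0$, we get
\[
\frac{dy}{dx}\le\frac{2G}{\chi U}(x+y)(x-a+y).
\]
We conclude by a Riccati form of Bargmann's estimate \cite{Ba}. Suppose that $y$ reaches $j$. Then $y$ passes from $0$ to $j$, staying in $[0,j]$, on some interval contained in $(a,h]$. There the function $F=y(x-a+j)/(x-a+y)$ also passes from $0$ to $j$, and
\[
\frac{dF}{dx}=\frac{(x-a)(x-a+j)\,dy/dx-y(j-y)}{(x-a+y)^2}\le\frac{2G}{\chi U}\,x(x-a+j),
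\]
because $(x-a)(x+y)\le x(x-a+y)$. This is impossible by Lemma \ref{integral}. So $y<j$ up to $x=h$, which contradicts \eqref{low2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zeros}(b)]
Fix $v>u_0$ and let $\gamma\to\infty$. Constants $C$ are independent of $\gamma$. By \eqref{Zu}, $Z$ reaches $1$ at a point where $u\ge\gamma/C$. At that point $P\to0$, by \eqref{poh} and $g'\to\infty$. So this point is $s_1$, we have $\ell_1\to\infty$, and Lemma \ref{inner} applies.

Let $u(\tilde s)=v$. On $[s_1,\tilde s]$ we have $h\ge\ell/n$, so $w\le e^{1-\ell/n}$ by Lemma \ref{wbound}. On $[\tilde s,S]$ the function $s+\ell$ is nonincreasing and $P$ increases, so $we^\ell/f(u)=e^{s+\ell}/P^m$ is nonincreasing. By \eqref{wel} it is at most $C$. Therefore
\begin{equation}\label{tail}
w\le Cf(\min\{u,v\})\,e^{-\ell/n}\quad\text{on }[s_1,S].
\end{equation}
Since $\ell'\le-1$, we get $\int_{s_1}^Sw\le C$. Hence $P\le CP_1$ and $\ell\ge x/C$ on $[s_1,S]$, where $x=u/(nP_1)$.

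We first show that $\theta$ vanishes before $S$. If $\theta>0$ on $(-\infty,s_1]$, then $\theta(s_1)<-m\theta'(s_1)$ by Lemma \ref{inner}. We have $s_1+2m<S$, and $w\to0$ uniformly on $[s_1,s_1+2m]$ by \eqref{tail}. So \eqref{theta} gives $\theta(s_1+2m)\le(-m+o(1))|\theta'(s_1)|<0$.

Suppose that there is a second zero $s_2\le S$, and define $y$ as in part (a). By \eqref{low1}, we reach a contradiction if $y<\frac15$ back to $s_1$. While $y\le\frac15$, \eqref{yx} gives $dy/dx\le Cw(x+1)^2$.

If $f(0)=0$, then $\int w(x+1)^2dx\to0$ by \eqref{tail} and dominated convergence. So $y\le o(1)$.

If instead $ug'\le m$ on $(0,\varepsilon]$, we use \eqref{wr}. We have $W(s_2)\le0$, and $W'\ge0$ where $V\le0$ and $u\le\varepsilon$. So $W\le0$ to the left of $s_2$, as long as $u\le\varepsilon$ and $\theta'>0$. This means $\theta+\ell\theta'\ge-w\ell\theta/m\ge0$, and hence $y\le0$. On the remaining range $x\ge\varepsilon/(nP_1)$, \eqref{tail} again gives $\int w(x+1)^2dx\to0$, so $y\le o(1)$.

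Thus $\theta$ has exactly one zero, and $\theta(S)<0$.
\end{proof}

\end{document}
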